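# Failure of Guttmann and Enting's solvability criterion in the eight-vertex model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every term of the partially resummed series expansion (PRSE) of the eight-vertex free energy has a pole at one point only, in the form conjectured by Tsukahara and Inami from four terms. We then show that this free energy is nevertheless not D-finite. Away from the Ising case it satisfies no algebraic differential equation, linear or nonlinear, in the resummed coupling. The model is therefore a counterexample to the conjecture that finitely many poles imply solvability in terms of D-finite functions.

---

In 1996 Guttmann and Enting proposed to read off the solvability of a lattice model from its anisotropic series [1]. Summing over one coupling gives the PRSE, $\sum_n R_n(t_1)t_2^n$, with rational $R_n$. The idea goes back to Baxter [2], who showed that the inversion and symmetry relations fix the Ising free energy once the poles of the $R_n$ are known.

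A function is D-finite if it satisfies a linear differential equation with polynomial coefficients. As formulated by Tsukahara and Inami [3], the conjecture has two halves:

(i) if the $R_n$ have finitely many poles altogether, the sum is D-finite in $t_1$ at fixed $t_2$;

(ii) if the poles become dense on the unit circle, the sum is not D-finite.

Half (ii) is now a theorem for D-finiteness in the expansion variable [4]. Rechnitzer applied it to self-avoiding polygons [5], and a recent preprint of Tu uses a related pole argument for the 3D Ising model [6].

Half (i) is a claim about lattice models and rests on examples. Tsukahara and Inami tested it on the eight-vertex model. They computed four partial sums, found that all poles but one cancel, and conjectured the general form. To our knowledge that form has not been proved. Bousquet-Mélou, Guttmann, Orrick and Rechnitzer suggested, for the Ising model, that such simple denominators come from commuting transfer matrices [7].

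We prove the conjectured form to all orders by an argument of that kind. We then show that the conclusion of (i) fails. The free energy is not even D-algebraic, meaning that no nonzero polynomial relates it, its derivatives and the variable. The complex-temperature structure of the six-vertex free energy was studied by Glasser, Abraham and Lieb [8], and a natural boundary suffices to exclude linear equations. It does not exclude nonlinear ones, as is stressed in [9] for the Ising susceptibility, so a finer argument is needed.

We use the spin description of the model. With spins $\sigma_1,\dots,\sigma_4=\pm1$ in cyclic order around each of $N$ faces, the reduced partition function is

$$\Lambda_N=2^{-N}\sum_\sigma\prod_{\rm faces}(1+z_1\sigma_1\sigma_3+z_2\sigma_2\sigma_4+z_3\sigma_1\sigma_2\sigma_3\sigma_4). \tag{1}$$

Let $F=\ln\Lambda=\lim N^{-1}\ln\Lambda_N$ in the high-temperature phase $z_i\ge0$, $z_1+z_2+z_3<1$. Following [3], put $v_1=z_1$, $v_2=z_2$, $v_3=z_3/z_1$, and write $t=v_1^2$. The PRSE is

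$$F=\sum_{m\ge1}\sum_{n\ge0}R_{mn}(t)\,v_2^{2m}v_3^{2n}. \tag{2}$$

We shall establish two statements.

**(A)** *For all $m\ge1$ and $n\ge0$ there is a polynomial $P_{mn}$ of degree at most $2(m+n)-1$ such that*

$$R_{mn}(t)=\frac{P_{mn}(t)}{(1-t)^{2(m+n)-1}}. \tag{3}$$

**(B)** *Fix $0<v_2<1$ and $0\le v_3<1$. If $v_3=v_2$, then $F$ is D-finite in $v_1$. Otherwise neither $F$ nor $\Lambda$ is D-algebraic in $v_1$.*

Statement (A) does not use the exact solution. Statement (B) takes Baxter's published formula for $F$ as input.

We first express $F$ through a transfer matrix. Take an $L\times L$ torus with $L$ odd, and sum (1) over the four periodic and antiperiodic boundary conditions. The edge variables $\tau_i=\sigma_i\sigma_{i+1}$ then run twice over all configurations with $\tau_1\tau_2\tau_3\tau_4=1$ on every face. With this constraint included, the face weight is

$$\tfrac12\left[1+\tau_1\tau_2\tau_3\tau_4+z_1(\tau_1\tau_2+\tau_3\tau_4)+z_2(\tau_2\tau_3+\tau_4\tau_1)+z_3(\tau_1\tau_3+\tau_2\tau_4)\right].$$

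Summing over the $\tau$ leaves line configurations on the dual lattice. A vertex has weight $a=1$ if it is empty or full, $b=z_3$ for a straight line, and $c=z_1$ or $d=z_2$ for the two kinds of turn. If $T$ is the row transfer matrix of this vertex model, then $\operatorname{Tr}T^L$ is half the sum of the four $\Lambda_N$. A cluster of fewer than $L$ faces cannot wind around the torus, so the linked-cluster expansion gives

$$\operatorname{Tr}T^L=2e^{L^2F}+O(|z|^L).$$

The matrix $T$ conserves the parity of the number of lines. It also commutes with the exchange of empty and occupied edges, which swaps the two parities because $L$ is odd. We may therefore keep the even sector and double the trace.

In that sector $T$ reduces at $z=0$ to the projector on the empty row $|0\rangle$. Hence one eigenvalue $\kappa$ is near 1, the others are $O(|z|)$, and

$$F=L^{-1}\ln\kappa+O(|z|^L). \tag{4}$$

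Sutherland [10] proved that $T$ commutes with

$$\sum_j\left[(ab+cd)X_jX_{j+1}+(ab-cd)Y_jY_{j+1}+\tfrac12(a^2+b^2-c^2-d^2)Z_jZ_{j+1}\right],$$

where $X,Y,Z$ are Pauli matrices. Up to a factor and an additive constant, this operator is

$$H=H_0-\xi V_1-\eta V_2,\qquad \xi=\frac{v_1v_2}{D},\quad \eta=\frac{v_1v_3}{D},\quad D=1-t-v_2^2+tv_3^2. \tag{5}$$

Here $H_0$ counts the runs of consecutive lines, $V_1$ creates or annihilates two adjacent lines, and $V_2$ moves a line to an adjacent empty position.

In the even sector the kernel of $H_0$ is spanned by $|0\rangle$. Thus $H$ has a simple eigenvalue near 0. Its eigenvector $\psi$, normalized by $\langle0|\psi\rangle=1$, is a power series in $\xi$ and $\eta$ with constant coefficients. Since the eigenvalue is simple, $T\psi=\kappa\psi$.

**General $m,n$.** We evaluate $\kappa=\langle0|T|\psi\rangle$. If the upper row is empty and $h$ is the set of occupied horizontal edges, the lower row is the set $\partial h$ of endpoints of $h$. A run of $l<L$ horizontal edges has weight $z_1z_2z_3^{l-1}$. Since $z_1z_2=D\xi$ and $z_3=D\eta$,

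$$\kappa=\sum_h D^{|h|}\,\xi^{|\partial h|/2}\,\eta^{|h|-|\partial h|/2}\,\psi(\partial h). \tag{6}$$

Each application of $V_1$ or $V_2$ flips the two ends of one horizontal edge. To produce $\partial h$ from the empty row, the edges used an odd number of times must form $h$ or its complement. So $\psi(\partial h)$ has order at least $\min(|h|,L-|h|)$ in $(\xi,\eta)$.

Up to $O(|z|^L)$, therefore, $\kappa-1$ is a sum of constant multiples of monomials

$$D^j\xi^r\eta^{r'},\qquad 1\le j\le (r+r')/2. \tag{7}$$

Products of such monomials are again of this type, so the same is true of $\ln\kappa$.

Only even $r,r'$ contribute to $v_2^{2m}v_3^{2n}$. Put $r+r'=2i$ and $l=m+n-i$. The monomial (7) equals $t^iv_2^rv_3^{r'}D^{-(2i-j)}$. Expanding in $v_2^2-tv_3^2$ shows that its contribution is a constant times

$$\frac{t^{\,i+l'}}{(1-t)^{2i-j+l}},\qquad 0\le l'\le l.$$

The pole has order at most $2(m+n)-1$ because $j\ge1$. The function is bounded at infinity because $j\le i$.

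By (4), the series $(1-t)^{2(m+n)-1}R_{mn}$ thus agrees with a polynomial of degree at most $2(m+n)-1$, up to an order that tends to infinity with $L$. All its higher coefficients vanish, which proves (A).

**$m=1$.** Let $\psi_l$ be the component with two lines at distance $l$. To first order in $\xi$ and for $L\to\infty$, the eigenvalue equation reads

$$\psi_1=\xi+2\eta\psi_2,\qquad \psi_l=\eta(\psi_{l-1}+\psi_{l+1})\quad(l\ge2).$$

Hence $\psi_l=\xi x^{l-1}/(1-2\eta x)$, where $x=\eta(1+x^2)$ and $x=O(\eta)$. Summing (6), with $w=tv_3^2$, gives

$$\sum_nR_{1n}v_3^{2n}=\frac{1+t-w}{2S}-\frac12,\qquad S^2=(1-t)^2-2(1+t)w+w^2. \tag{8}$$

The $w$-derivative of the right side is $2t/S^3$, which generates Gegenbauer polynomials. Therefore

$$R_{1n}=\frac{2t^{n+1}}{n(1-t)^{n+2}}\,C^{(3/2)}_{n-1}\!\left(\frac{1+t}{1-t}\right),\qquad n\ge1. \tag{9}$$

We recover $R_{10}=t/(1-t)$, $R_{11}=2t^2/(1-t)^3$ and $R_{12}=3t^3(1+t)/(1-t)^5$, as found in [3]. The pole in (9) has order exactly $2n+1$, so the exponent in (3) is attained for every value of $m+n$.

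We turn to (B) and recall Baxter's solution [11]. Let $K,K'$ be the complete elliptic integrals of modulus $k\in(0,1)$, and let $\operatorname{snh}u=-i\operatorname{sn}(iu,k)$. For positive $z_i$ with sum below 1, write

$$z_1=\frac{\operatorname{snh}(\lambda-u)}{\operatorname{snh}\lambda},\quad z_2=\frac{\operatorname{snh}u}{\operatorname{snh}\lambda},\quad z_3=k\operatorname{snh}u\,\operatorname{snh}(\lambda-u),\qquad 0<u<\lambda<K'.$$

Set $q=e^{-\pi K'/K}$, $p=e^{-\pi\lambda/K}$, $\alpha=e^{-\pi u/K}$, $\beta=p/\alpha$ and $\gamma=q/p$. The symmetry $(a,b)\leftrightarrow(c,d)$ puts our weights in Baxter's principal regime, where his result is

$$F=\sum_{m\ge1}\frac{p^m(1-\gamma^m)^2(1-\alpha^m)(1-\beta^m)}{m(1-q^{2m})(1+p^m)}. \tag{10}$$

The parametrization is inverted by

$$k\operatorname{snh}^2\lambda=\frac{z_3}{z_1z_2},\qquad k\operatorname{snh}^2u=\frac{z_2z_3}{z_1},\qquad \frac{(1-k)^2}{k}=\frac{[(1-z_3)^2-(z_1+z_2)^2][(1+z_3)^2-(z_1-z_2)^2]}{4z_1z_2z_3}. \tag{11}$$

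Write $(y;Q)=\prod_{j\ge0}(1-yQ^j)$, $\theta(y;Q)=(y;Q)(Q/y;Q)$ and $\theta(y)=\theta(y;q^2)$. The product formula for sn is

$$k\operatorname{snh}^2u=\frac{\sqrt q}{\alpha}\,\frac{\theta(\alpha)^2}{\theta(q/\alpha)^2}. \tag{12}$$

To continue (10) analytically, define

$$f(y)=\frac{(py;p^2)}{(y;p^2)},\qquad \Theta(y)=\frac{f(y)}{f(p/y)}=\frac{\theta(py;p^2)}{\theta(y;p^2)},\qquad G(y)=\prod_{j\ge0}f(q^jy)\,f(pq^{j+1}/y).$$

For $|pq|<|y|<1$ we have

$$\ln f(y)=\sum_{m\ge1}\frac{y^m}{m(1+p^m)},\qquad \ln G(y)=\sum_{m\ge1}\frac{y^m+(pq/y)^m}{m(1-q^m)(1+p^m)}. \tag{13}$$

The products also give

$$G(y)=G(pq/y)=\Theta(y)G(qy),\qquad f(y)f(py)=\frac1{1-y}. \tag{14}$$

The $m=1$ term of (10) equals

$$\frac{p-2q+q^2/p}{1-q^2}-\frac{\alpha+q^2/\alpha+\beta+q^2/\beta}{1-q^2}-\frac{\alpha-\beta}{1+p}+\frac{2(\alpha+q\beta)}{(1-q)(1+p)}.$$

Using this identity for the $m$th powers and summing, we obtain

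$$\Lambda=\frac{\theta(q)\theta(\alpha)\theta(\beta)}{\theta(p)\,\Theta(\alpha)}\,G(\alpha)^2, \tag{15}$$

which is meromorphic for $\alpha\ne0$ and $0<|p|,|q|<1$.

The obstruction to a differential equation lies at $|p|=1$. Let $U$ be a small disc in the $p$ plane centred on the unit circle, and let $U^+=U\cap\{|p|<1\}$. Call a function meromorphic in $U^+$ *tame* if it satisfies a nontrivial polynomial differential equation with coefficients holomorphic in $U$. Equivalently, it and its derivatives generate a field of finite transcendence degree over the meromorphic functions on $U$. Tameness is thus preserved by rational operations, roots, exponentials and logarithms.

If $y(p)$ is holomorphic and nonzero in $U$, then $\theta(y;p^2)$ is tame. Indeed, apply $y\partial_y$ and $Q\partial_Q$ repeatedly to $\theta(y;Q)$. By the heat equation and the differential equations of Weierstrass and Ramanujan, the results are polynomials in $\theta$, $y\partial_y\ln\theta$, $\wp$, $\wp'$ and the Eisenstein series $E_2,E_4,E_6$. So $\Theta(y)$ is tame too.

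The series (13) behave differently. The following lemma combines the small-divisor estimate familiar from Borel's monogenic functions (see [12]) with the classical separant argument of differential algebra.

**Lemma.** *Let $y$ and $c_m$ be holomorphic in $U$, with $0<|y|\le r<1$ and $|c_m|\le Cr^m$. Suppose that $mc_m/y^m\to1$ uniformly as $m\to\infty$ through odd values. Then $g=\sum_{m\ge1}c_m/(1+p^m)$ is not tame.*

*Proof.* First, $g$ extends holomorphically across no point of the arc $|p|=1$. Let $M$ be an odd prime and $\zeta\in U$ a primitive $2M$th root of unity. Then $\zeta^m=-1$ exactly when $m$ is an odd multiple of $M$. Since $|1+p^m|\ge1-|p|$, dominated convergence gives

$$\lim_{\rho\uparrow1}(1-\rho)g(\rho\zeta)=\sum_{j\ \rm odd}\frac{c_{jM}(\zeta)}{jM}=\frac{y(\zeta)^M}{M^2}\,(1+o(1)).$$

This is nonzero for large $M$, and such points $\zeta$ are dense in the arc.

Second, all derivatives of $g$ have finite nontangential limits almost everywhere on the arc. By the Borel–Cantelli lemma, almost every $\zeta$ satisfies $|1+\zeta^m|\ge\delta/m^2$ for all $m$ and some $\delta>0$. In an angle $|p-\zeta|\le A(1-|p|)$,

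$$|p^m-\zeta^m|\le A(1-|p|^m)\le A|1+p^m|.$$

Hence $|1+p^m|\ge\delta/[(1+A)m^2]$ there, and every differentiated series converges uniformly in the angle near $\zeta$.

Now suppose that $P(p,g,\dots,g^{(n)})=0$, with $n$ minimal and then with minimal degree in $g^{(n)}$. By minimality, $\partial P/\partial g^{(n)}$ evaluated on $g$ is not identically zero. The Luzin–Privalov theorem [13] says that a nonzero holomorphic function cannot have nontangential limit zero on a set of positive length. So this function has a nonzero limit at one of the points $\zeta$ of the second step.

Near the limiting values of $(p,g,\dots,g^{(n)})$, the implicit function theorem solves the equation holomorphically for $g^{(n)}$. Cauchy's existence theorem, applied at $\rho\zeta$, then gives a radius of holomorphy bounded below as $\rho\uparrow1$. Thus $g$ extends across $\zeta$, contradicting the first step. ∎

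It remains to reach a boundary point where the lemma applies. We do so by winding around the critical point.

**Proposition.** *Let $z(s)$ be real-analytic on $0<s\le s_c$, with positive components. Suppose that $z_1+z_2+z_3$ is below 1 for $s<s_c$ and equals 1 at $s_c$. If $\ln q$, $\ln p$, $\ln\alpha$ are linearly independent over $\mathbb R$ as functions of $s$, then neither $F$ nor $\Lambda$ is D-algebraic in $s$.*

*Proof.* Put $s=s_c-\epsilon^2$. By (11), $k$ is holomorphic near $\epsilon=0$, with $k(0)=1$. The inverse of snh is $\int_0^x[(1+w^2)(1+k^2w^2)]^{-1/2}dw$, and $K'$ is holomorphic at $k=1$. Hence $\mu=\lambda/K'$ and $\nu=u/K'$ are holomorphic near $\epsilon=0$ and real for real $\epsilon$, with $\mu(0)>0$.

The conjugate nome $\tilde q=e^{-\pi K/K'}=(1-k^2)/16+\cdots$ is also holomorphic there, and vanishes at 0. On the universal cover of a small punctured disc,

$$\ln q=\pi^2/\ln\tilde q,\qquad \ln p=\mu\ln q,\qquad \ln\alpha=\nu\ln q.$$

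In particular $|q|<1$ throughout. With $\chi=\arg\tilde q/\ln(1/|\tilde q|)$, we have

$$\frac{\ln|p|}{\ln|q|}=\operatorname{Re}\mu-\chi\operatorname{Im}\mu,\qquad \frac{\ln|\alpha|}{\ln|q|}=\operatorname{Re}\nu-\chi\operatorname{Im}\nu. \tag{16}$$

By hypothesis $1,\mu,\nu$ are linearly independent, so $\mu'\not\equiv0$. Also $\nu-\mu\nu'/\mu'$ is not a constant $c$, since $(\nu-c)/\mu$ would then be constant. Fix a small $\epsilon_0>0$ at which

$$\mu'\ne0,\qquad \nu-\mu\nu'/\mu'\notin\tfrac12\mathbb Z.$$

Start at $\epsilon_0$, move toward 0 along the real axis, wind $n$ times around 0, and return to $\epsilon_0$. Take the circle so small that $|\chi|\le1$ and $|\operatorname{Im}\mu|<\operatorname{Re}\mu$ on it. By (16), $|p|<1$ along the whole path. At its end $\chi$ has a value $\chi_n$ that tends to infinity with $n$.

Continue along $\epsilon=\epsilon_0+ih/\chi_n$, with $h$ real and of the sign of $\mu'(\epsilon_0)$. As $n\to\infty$, the two ratios (16) tend uniformly for bounded $h$ to $\mu-h\mu'$ and $\nu-h\nu'$, evaluated at $\epsilon_0$. For large $n$ the path therefore first meets $|p|=1$ at some $h$ close to $\mu/\mu'$. At that point

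$$\ln|\alpha|/\ln|q|\notin\tfrac12\mathbb Z. \tag{17}$$

Moreover $(\ln p)'/\ln q=\mu'-\mu\tilde q'/(\tilde q\ln\tilde q)$ is close to $\mu'(\epsilon_0)\ne0$. So $p$ is a local coordinate, and $s,q,\alpha$ are holomorphic in a disc $U$ around this point.

If $F$ or $\Lambda$ were D-algebraic in $s$, the continuation (15) would be tame in $U^+$. By (17) we can choose $y=q^j\alpha$ or $y=pq^j/\alpha$, with $j\in\mathbb Z$, such that $|pq/y|<|y|<1$ on the closure of a smaller $U$.

By (14) and (15), $G(y)^2$ differs from $\Lambda$ by functions meromorphic in $U$ and finitely many factors $\Theta(q^l\alpha)^{\pm1}$. None of these is identically zero or infinite, since no nontrivial monomial in $p,q,\alpha$ is identically 1. Hence $\ln G(y)$ is tame. By (13), this contradicts the lemma. ∎

We can now treat the three cases of (B).

**$v_3=v_2$.** The weight in (1) factorizes, and $F$ is Onsager's free energy

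$$\frac1{8\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\ln\left[(1+v_1^2)(1+v_2^2)-2v_1(1-v_2^2)\cos\omega_1-2v_2(1-v_1^2)\cos\omega_2\right]d\omega_1d\omega_2 .$$

Its $v_1$-derivative is the integral of a rational function over a torus. As is well known, it is therefore D-finite, and so is $F$ (see [9]).

**$0<v_3\ne v_2$.** The line reaches the critical surface at $v_1=(1-v_2)/(1+v_3)$. Put $x_1=\ln(v_3/v_2)$ and $x_2=\ln(v_2v_3)$, so that $0<|x_1|<|x_2|$. As $v_1\to0$, (11) gives $q\to0$. Solving (12), and the same formula with $(\lambda,p)$ in place of $(u,\alpha)$, yields

$$\ln\frac p{\sqrt q}=-x_1+4\sqrt q\,\sinh x_1+O(q),\qquad \ln\frac\alpha{\sqrt q}=-x_2+4\sqrt q\,\sinh x_2+O(q).$$

These two functions are bounded, whereas $\ln q$ is not. They are not proportional, because $\sinh x/x$ increases strictly with $|x|$. So $\ln q,\ln p,\ln\alpha$ are independent, and the proposition applies.

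**$v_3=0$.** This is the six-vertex limit $k=q=0$, which the proposition does not cover. Here $\sinh u=v_2\sinh\lambda$ and $v_1=\cosh u-v_2\cosh\lambda$, so $v_1$ is holomorphic and nonconstant near $\lambda=0$. We now write

$$\nu=u/\lambda=v_2+\tfrac16v_2(1-v_2^2)\lambda^2+\cdots.$$

Formula (10) becomes

$$F=\lambda\sum_{m\ge1}\phi(m\lambda),\qquad \phi(x)=\frac{(1-e^{-2\nu x})(1-e^{-2(1-\nu)x})}{x(1+e^{2x})}.$$

Since $\phi(0)=0$, the residue theorem gives, for small $\lambda>0$, the Abel–Plana form

$$F=\int_0^\infty\phi\,dx+\sum_\pm\int_0^{\infty e^{\pm i\pi/4}}\frac{\phi(x)\,dx}{e^{\mp2\pi ix/\lambda}-1}.$$

Rotate the upper ray to the angle $3\pi/4$. This is allowed for small $\lambda$ because $\phi$ grows at most exponentially away from its poles. The ray crosses the poles $x=i\pi j/2$, $j$ odd, where $\phi$ has residue $-2\sin(\pi j\nu)/(\pi j)$. Thus $F=A(\lambda)+B(\lambda,e^{-\pi^2/\lambda})$, where

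$$A=\int_0^\infty\phi\,dx+\int_0^{\infty e^{i\omega}}\frac{\phi(x)-\phi(-x)}{e^{2\pi ix/\lambda}-1}\,dx,\qquad B(\lambda,Q)=-4i\sum_{j\ \rm odd}\frac{\sin\pi j\nu}{j}\,\frac{Q^j}{1-Q^j}, \tag{18}$$

with $\omega=-\pi/4$. Turning $\omega$ to $\pi/4$ as $\arg\lambda$ increases continues $A$ to a bounded holomorphic function for small $|\lambda|$ with $-\pi/8<\arg\lambda<9\pi/8$.

Put $y=e^{i\pi\nu}$, and form $f$ and $\Theta$ with $\hat p=-Q$ in place of $p$. By (13) and (14),

$$e^B=\frac{f(\hat py)\,f(-\hat p/y)}{f(-\hat py)\,f(\hat p/y)}=\frac{1+y}{1-y}\,\frac{\Theta(y)}{\Theta(-y)}\left(\frac{f(-y)}{f(y)}\right)^2. \tag{19}$$

This is meromorphic for $|Q|<1$. For small $|\lambda|$ it is holomorphic and bounded on $|Q|\le\frac12$.

Suppose that $\Lambda$ is D-algebraic in $v_1$. It then satisfies an equation $P(\lambda,\Lambda,\Lambda',\dots)=0$ with coefficients holomorphic at $\lambda=0$. We show, as is usual for transseries, that $e^{-\pi^2/\lambda}$ may be multiplied by any constant without spoiling this equation.

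Substitute $e^{A(\lambda)+B(\lambda,Q)}$ for $\Lambda$ and $\partial_\lambda+\pi^2\lambda^{-2}Q\partial_Q$ for $d/d\lambda$. Call the result $\Psi=\sum_l\Psi_l(\lambda)Q^l$. By Cauchy's estimates, some $\lambda^M\Psi$ is bounded for $|Q|\le\frac14$ and $\lambda$ in a small closed upper half-disc with the origin removed. Also $\Psi(\lambda,e^{-\pi^2/\lambda})=0$ for $\lambda>0$.

If $\Psi_l$ were the first nonzero coefficient, we would have $\lambda^M\Psi_l=O(e^{-\pi^2/\lambda})$ for $\lambda>0$, and so $\int_0\ln|\lambda^M\Psi_l|\,d\lambda=-\infty$. But the logarithm of the modulus of a nonzero bounded holomorphic function is locally integrable along a straight piece of the boundary [13]. Hence $\Psi\equiv0$, and by meromorphic continuation this holds for $|Q|<1$.

So $e^{A+B}$ with $Q=Ce^{-\pi^2/\lambda}$ solves the same equation for every $C$. Take a small $\lambda_1$ with argument $\pi/4$. Then $\operatorname{Im}\nu(\lambda_1)>0$, so $|y|<1$ near $\lambda_1$. Choose $C$ so that $|Q|=1$ at $\lambda_1$, and use $\hat p$ as local coordinate there.

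Since $A$ is holomorphic near $\lambda_1$, the function $e^B$ is tame. By (19), so is

$$\frac12\ln\frac{f(y)}{f(-y)}=\sum_{m\ \rm odd}\frac{y^m}{m(1+\hat p^m)}.$$

This contradicts the lemma and completes the proof of (B).

To summarize, the eight-vertex free energy satisfies the hypothesis of (i) at every order, with a single pole. Its conclusion fails at every point of the square $0<v_2<1$, $0\le v_3<1$ off the Ising diagonal. D-algebraic functions are closed under algebraic operations and composition (see [9]). So (i) cannot be rescued by admitting finite combinations of D-finite functions, or even Painlevé transcendents.

Two remarks concern the calculation in [3]. First, the proof of (A) explains the cancellations observed there. At $v_2=v_3=0$ the matrix $T$ is a shift times $t^{H_0}$, so expanding $T$ directly produces denominators $1-t^l$. The commuting operator $H$ gives the same eigenvector with the integers $l$ as denominators. This step has no counterpart for the 3D Ising model, where the pole at $t=-1$ survives [14].

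Second, (3) is the hypothesis under which the $R_{mn}$ were determined recursively in [3] from inversion and symmetry. It need no longer be assumed.

Finally, the proposition also settles the question in other variables. From (12),

$$z_1=\sqrt\alpha\,\frac{\theta(\beta)\theta(\gamma)}{\theta(\alpha\beta)\theta(\alpha\gamma)},\qquad\text{so}\qquad \ln\alpha=2\ln z_1+2z_2^2+2z_3^2+O(|z|^4), \tag{20}$$

where the remainder is a convergent series in the $z_i^2$. The same holds after permuting $(z_1,z_2,z_3)$ and $(\alpha,\beta,\gamma)$ together. The hypothesis of the proposition is equivalent to the independence of $\ln\alpha,\ln\beta,\ln\gamma$.

**The expansion variable $v_2$.** Fix a small $z_1$ and $0<z_3<z_1^2$. As $z_2\to0$, only $\ln\beta$ diverges. At $z_2=0$ the derivatives of $\ln\alpha$ and $\ln\gamma$ with respect to $z_2^2$ are both close to 2, while $\ln\gamma/\ln\alpha>3/2$. The three logarithms are thus independent for an open set of $(v_1,v_3)$. Hence $F$ satisfies no algebraic differential equation in $v_2$ with coefficients polynomial in $v_1,v_2,v_3$. So (i) also fails for the notion of D-finiteness used in [4,5].

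**The temperature.** Take the face weight $\exp[s(J_1\sigma_1\sigma_3+J_2\sigma_2\sigma_4+J_3\sigma_1\sigma_2\sigma_3\sigma_4)]$ with positive, pairwise distinct $J_i$. Each $z_i$ tends to 1 as $s\to\infty$, so the curve reaches the critical surface. Since $z_1=J_1s+J_2J_3s^2+O(s^3)$, (20) gives

$$\tfrac12\ln\alpha=\ln s+\ln J_1+J_1J_2J_3\,J_1^{-2}s+O(s^2),$$

and likewise for $\beta$ and $\gamma$. The three points $(\ln J_i,J_i^{-2})$ lie on a strictly convex curve, so the vectors $(1,\ln J_i,J_i^{-2})$ are independent. The free energy therefore satisfies no algebraic differential equation in the temperature. This argument does not cover coincident couplings.

---

[1] A. J. Guttmann and I. G. Enting, Phys. Rev. Lett. **76**, 344 (1996).

[2] R. J. Baxter, in *Fundamental Problems in Statistical Mechanics V*, edited by E. G. D. Cohen (North-Holland, Amsterdam, 1980).

[3] H. Tsukahara and T. Inami, *Test of Guttmann and Enting's conjecture in the eight-vertex model*, arXiv:cond-mat/9710106.

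[4] M. Bousquet-Mélou and A. Rechnitzer, Discrete Math. **258**, 235 (2002).

[5] A. Rechnitzer, J. Combin. Theory Ser. A **113**, 520 (2006).

[6] Z. C. Tu, *Cyclotomic resonances and generic non-D-finiteness of the three-dimensional Ising model*, arXiv:2611.37518.

[7] M. Bousquet-Mélou, A. J. Guttmann, W. P. Orrick and A. Rechnitzer, *Inversion relations, reciprocity and polyominoes*, arXiv:math/9908123.

[8] M. L. Glasser, D. B. Abraham and E. H. Lieb, J. Math. Phys. **13**, 887 (1972).

[9] A. J. Guttmann, I. Jensen, J.-M. Maillard and J. Pantone, *Is the full susceptibility of the square-lattice Ising model a differentially algebraic function?*, arXiv:1607.04168.

[10] B. Sutherland, J. Math. Phys. **11**, 3183 (1970).

[11] R. J. Baxter, Ann. Phys. (N.Y.) **70**, 193 (1972); *Exactly Solved Models in Statistical Mechanics* (Academic Press, London, 1982), Chap. 10. Our $p$ is his $x^2$, and $\alpha,\beta$ are his $xz^{\pm1}$.

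[12] S. Marmi and D. Sauzin, Mem. Amer. Math. Soc. **164**, No. 780 (2003).

[13] P. Koosis, *Introduction to $H_p$ Spaces*, 2nd ed. (Cambridge University Press, 1998).

[14] D. Hansel, J.-M. Maillard, J. Oitmaa and M. J. Velgakis, J. Stat. Phys. **48**, 69 (1987).
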